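# The Schur expansion and BKP integrability of non-oriented monotone Hurwitz numbers, by Schur orthogonality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonzom, Chapuy and Dołęga proved that the generating function of non-oriented monotone Hurwitz numbers has a Schur expansion governed by dimensions of representations of the orthogonal group. They deduced that it is a tau function of the large BKP hierarchy. We give a short proof. When the singular values of $X$ come in equal pairs, $e^{\operatorname{tr}Xg}=|e^{\operatorname{tr}Pg}|^2$ on the orthogonal group, for a matrix $P$ with isotropic image. The Schur expansion is Parseval's identity for $e^{\operatorname{tr}Pg}$.

## 1. The theorem

Symmetric functions are written in the power sums $\mathbf p=(p_1,p_2,\dots)$. A symmetric function of a matrix is evaluated on its eigenvalues. For a partition $\lambda$ we use the following notation.

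- $s_\lambda$ is the Schur function and $H_\lambda$ is the product of the hook lengths.
- $Z_\lambda$ is the zonal polynomial, normalized so that $p_1^{|\lambda|}$ has coefficient $1$. Its squared Jack norm is $H_{2\lambda}$.
- $[d]_\lambda=\prod_{(i,j)\in\lambda}(d+2j-i-1)$, which equals $Z_\lambda(1^d)$ for positive integers $d$.
- $o_\lambda(d)$ is the dimension polynomial of El Samra and King [EK]. For an integer $n\ge\ell(\lambda)$, the number $o_\lambda(2n)$ is the dimension of the irreducible representation of $O(2n)$ indexed by $\lambda$.

The generating function of non-oriented monotone Hurwitz numbers is

$$
T(d;\mathbf p)=\sum_\lambda t^{|\lambda|}\frac{Z_\lambda(\mathbf p)}{H_{2\lambda}\,[d]_\lambda}\ \in\ \mathbb Q(d)[\mathbf p][[t]].
$$

It is denoted $\tau^Z_{b=1}(t;\mathbf p,1/d)$ in [BCD].

**Theorem** (Bonzom–Chapuy–Dołęga [BCD]).

**(a)** *In $\mathbb Q(d)[\mathbf p][[t]]$, and hence also as a series in $1/d$ and $t$,*

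$$
T(d;2\mathbf p)=\sum_\lambda t^{|\lambda|}\frac{s_\lambda(\mathbf p)}{H_\lambda^2\,o_\lambda(d)}. \tag{1}
$$

**(b)** *Put $\tau(N;\mathbf p)=T(2N;2\mathbf p)$ and $\beta_n=t^{\binom n2}\big/\prod_{k=1}^{n-1}(2k)!$. Then $\beta_N\tau(N)$ is a formal-$N$ tau function of the large BKP hierarchy of Kac and van de Leur. In particular, $\tau(N)$ satisfies the bilinear equations (10) below with $N$ an indeterminate.*

The definition used in (b) is recalled in Section 4. In [BCD] the normalization $\beta_n$ is written for $t=1$. The two forms are equivalent under the rescaling $p_i\mapsto t^ip_i$.

### Previous work

Coefficient by coefficient, (1) is a conjecture of Oliveira and Novaes [ON]. They checked it up to degree 6 and remarked that it was not clear how to interpret it within representation theory.

The only proof I know is that of [BCD], which is also described in [Bo]. It has four stages.

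1. Derive an evolution equation from the theory of Jack polynomials.
2. Split its operator into Virasoro operators.
3. Compute the action of these operators on Schur functions by the boson–fermion correspondence.
4. Check that they annihilate the right side of (1).

The last stage is the hard one. It is a multivariate rational identity, proved by induction, an analysis of five families of possible poles, and two applications of Liouville's theorem. Part (b) is then deduced from Weyl's dimension formula and Schur's Pfaffian identity.

### What is new

The new contribution is the proof of (a) in Section 3. It replaces all four stages by one application of Schur orthogonality. It derives the formula without knowing it in advance, and it supplies the interpretation missing in [ON]: $1/o_\lambda(d)$ is the usual factor $1/\dim$ in the orthogonality relations.

The deduction of (b) in Section 4 uses the same two classical formulas as [BCD]. A single product formula replaces their four cases, and we check the bilinear equations directly.

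Section 5 recovers the Oliveira–Novaes identity and the Pfaffian formula for the orthogonal Brézin–Gross–Witten (BGW) integral. An appendix, not used elsewhere, proves the Virasoro constraints for all $b$. No result of [BCD] is assumed.

## 2. Four textbook facts

Let $d=2n$ and $V=\mathbb C^d$. Integrals are over the compact group $O(d)$ with its Haar probability measure. For $\lambda\vdash m$, let $S_\lambda V\subset V^{\otimes m}$ be the image of a Young symmetrizer. Every $d\times d$ matrix $Y$ acts on $S_\lambda V$ by $Y^{\otimes m}$, with trace $s_\lambda(Y)$.

**(F1) Frobenius** [M, I.7]. We have $e^{zp_1}=\sum_\lambda z^{|\lambda|}s_\lambda/H_\lambda$.

**(F2) Zonal polynomials are spherical functions** ([J]; [M, VII.3]). For $X\in GL_d(\mathbb R)$ and $\ell(\nu)\le d$,

$$
\int s_\nu(Xg)\,dg=\begin{cases}Z_\lambda(XX^{\mathsf T})/[d]_\lambda&\text{if }\nu=2\lambda,\\ 0&\text{if $\nu$ has an odd part.}\end{cases}
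$$

This is the group-theoretic definition of $Z_\lambda$. Averaging over $g$ projects $S_\nu V$ onto its $O(d)$-fixed vectors. These form a line if $\nu=2\lambda$, and are zero otherwise.

**(F3) Weyl's construction** [FH, §19.5]. Let $V_{[\lambda]}\subset S_\lambda V$ consist of the tensors killed by every contraction of two factors with the bilinear form $x^{\mathsf T}y$. For $\ell(\lambda)\le n$, this is the irreducible representation $\rho_\lambda$ of $O(d)$ indexed by $\lambda$, so it has dimension $o_\lambda(d)$. These representations are pairwise non-isomorphic. They are unitary for the standard Hermitian product on tensors.

**(F4) Schur orthogonality.** For $A\in\operatorname{End}V_{[\lambda]}$ and $B\in\operatorname{End}V_{[\mu]}$, the integral

$$
\int\operatorname{tr}(A\rho_\lambda(g))\,\overline{\operatorname{tr}(B\rho_\mu(g))}\,dg
$$

is $0$ if $\lambda\ne\mu$, and is $\operatorname{tr}(AB^*)/\dim V_{[\lambda]}$ if $\lambda=\mu$.

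## 3. Proof of the Schur expansion

For the unitary group, combining (F1) with orthogonality is the standard character expansion of the BGW integral [MMSe]. On $O(d)$ the obstacle is that $S_\lambda V$ is reducible. An isotropic image removes this obstacle.

**Lemma.** *Let $P$ be a Hermitian $d\times d$ matrix with $P^{\mathsf T}P=0$. If $\lambda$ and $\mu$ have at most $n$ parts, then*

$$
\int s_\lambda(Pg)\,\overline{s_\mu(Pg)}\,dg=\delta_{\lambda\mu}\,\frac{s_\lambda(P^2)}{o_\lambda(d)}.
$$

*Proof.* Let $m=|\lambda|$. Since $(Px)^{\mathsf T}(Py)=0$ for all $x,y\in V$, every contraction kills the image of $P^{\otimes m}$. So for any matrix $Y$, the operator $(PY)^{\otimes m}$ maps $S_\lambda V$ into $V_{[\lambda]}$. Its trace $s_\lambda(PY)$ can therefore be computed on $V_{[\lambda]}$.

Let $P_\lambda$ be the restriction of $P^{\otimes m}$ to $V_{[\lambda]}$, which is a Hermitian operator. Taking $Y=g$ and $Y=P$ gives

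$$
s_\lambda(Pg)=\operatorname{tr}(P_\lambda\rho_\lambda(g)),\qquad s_\lambda(P^2)=\operatorname{tr}(P_\lambda P_\lambda^*).
$$

Now apply (F4). ∎

*Proof of (a).* Take $x_1,\dots,x_n>0$, put $a=\operatorname{diag}(\sqrt{x_1},\dots,\sqrt{x_n})$, and set

$$
X=\begin{pmatrix}a&0\\0&a\end{pmatrix},\qquad P=\frac12\begin{pmatrix}a&-\mathrm ia\\ \mathrm ia&a\end{pmatrix}.
$$

Then $P$ is Hermitian, $P^{\mathsf T}P=0$, and $X=P+\overline P$. The nonzero eigenvalues of $P^2$ are $x_1,\dots,x_n$. We compute the formal power series

$$
\mathcal I=\int e^{\sqrt t\,\operatorname{tr}(Xg)}\,dg
$$

in two ways, integrating coefficient by coefficient.

First, (F1) and (F2) give

$$
\mathcal I=\sum_{\ell(\lambda)\le2n}t^{|\lambda|}\frac{Z_\lambda(X^2)}{H_{2\lambda}\,[2n]_\lambda}. \tag{2}
$$

Second, $g$ is real, so $\operatorname{tr}(Xg)=\operatorname{tr}(Pg)+\overline{\operatorname{tr}(Pg)}$. Also $Pg$ has rank $n$, so $s_\lambda(Pg)=0$ when $\ell(\lambda)>n$. Thus (F1) and the Lemma give

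$$
\mathcal I=\int\Bigg|\sum_{\ell(\lambda)\le n}t^{|\lambda|/2}\frac{s_\lambda(Pg)}{H_\lambda}\Bigg|^2dg
=\sum_{\ell(\lambda)\le n}t^{|\lambda|}\frac{s_\lambda(x_1,\dots,x_n)}{H_\lambda^2\,o_\lambda(2n)}. \tag{3}
$$

Fix $m$, take $n\ge m$, and compare the coefficients of $t^m$ in (2) and (3). The length restrictions are then vacuous. We have $p_k(X^2)=2p_k(x)$, and $p_1(x),\dots,p_m(x)$ are algebraically independent. So the coefficients of $t^m$ on the two sides of (1) agree at $d=2n$ for every $n\ge m$. They are rational in $d$, hence equal. ∎

## 4. Proof of BKP integrability

### Definitions

We use the standard charged free fermions $\psi_k,\psi_k^*$ for $k\in\mathbb Z$; see [KRR]. All their anticommutators vanish except $\{\psi_k,\psi_k^*\}=1$. The vacuum $|0\rangle$ is killed by $\psi_k$ for $k<0$ and by $\psi_k^*$ for $k\ge0$. Let $\phi$ act by $(-1)^n$ on vectors of charge $n$.

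The boson–fermion correspondence sends the charge-$n$ component of a vector $f$ to a symmetric function $\sigma_nf$, by the rule

$$
\sigma_n\big(\psi_{h_1}\cdots\psi_{h_n}|0\rangle\big)=s_\lambda,\qquad h_i=\lambda_i+n-i,\quad \ell(\lambda)\le n.
$$

A sequence $(\tau_n)$ is a *BKP tau function* [KL] if $\tau_n=\sigma_n(e^G|0\rangle)$, where $G$ is a formal quadratic expression in the $\psi_k$, $\psi_k^*$ and $\phi$.

Following [BCD], the assertion that $\beta_N\tau(N)$ is a *formal-$N$ BKP tau function* consists of three statements.

1. If $\ell(\lambda)\le n$, the coefficient $[s_\lambda]\tau(N)$ has no pole at an integer $N\ge n$.
2. The truncations
$$\tau_n=\beta_n\sum_{\ell(\lambda)\le n}\big([s_\lambda]\tau(N)\big)\big|_{N=n}\,s_\lambda,$$
with $\tau_n=0$ for $n<0$, form a BKP tau function.
3. The ratios
$$R_k=\frac{\beta_{N-1}\beta_{N+k-1}}{\beta_N\beta_{N+k-2}}\quad(k\ge1),\qquad S_k=\frac{\beta_{N-2}\beta_{N+k}}{\beta_N\beta_{N+k-2}}\quad(k\ge0)$$
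are rational functions of $N$.

Statement 1 follows from (1), since dimensions are nonzero. Statement 3 follows from $\beta_{n+1}/\beta_n=t^n/(2n)!$. With $(y)_r=y(y-1)\cdots(y-r+1)$, this gives

$$
R_k=\frac{t^{k-1}}{(2N+2k-4)_{2k-2}},\qquad S_k=\frac{t^{2k}}{(2N+2k-2)_{2k}\,(2N+2k-4)_{2k}}.
$$

It remains to prove statement 2 and the bilinear equations.

### The coefficients

Let $\ell(\lambda)\le n$ and $h_i=\lambda_i+n-i$. The hook formula and Weyl's dimension formula [FH, §§4.1, 19.5, 24.2] read

$$
H_\lambda=\frac{\prod_ih_i!}{\prod_{i<j}(h_i-h_j)},\qquad
o_\lambda(2n)=2^{\#\{i\,:\,h_i>0\}}\,\frac{\prod_{i<j}(h_i^2-h_j^2)}{\prod_{k=1}^{n-1}(2k)!}.
$$

Here the power of $2$ is the usual $2^{n-1}$ for $SO(2n)$ when $\lambda_n=0$. It is $2^n$ when $\lambda_n>0$, in which case the restriction to $SO(2n)$ splits into two pieces of equal dimension.

Put $w_0=1$ and $w_k=t^k/(2\,k!^2)$ for $k\ge1$. By (1), the coefficient of $s_\lambda$ in $\tau_n$ is

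$$
c_h=\frac{\beta_n\,t^{|\lambda|}}{H_\lambda^2\,o_\lambda(2n)}=\prod_iw_{h_i}\prod_{i<j}\frac{h_i-h_j}{h_i+h_j}. \tag{4}
$$

### The group element

For a skew-symmetric $n\times n$ matrix $B$ and a column vector $y$, write

$$
\operatorname{Pf}(B;y)=\operatorname{Pf}B\quad(n\text{ even}),\qquad
\operatorname{Pf}(B;y)=\operatorname{Pf}\begin{pmatrix}B&y\\-y^{\mathsf T}&0\end{pmatrix}\quad(n\text{ odd}).
$$

In anticommuting variables $\theta_i$, the definition of the Pfaffian and its expansion along the last column say that

$$
\operatorname{Pf}(B;y)=[\theta_1\cdots\theta_n]\ \Big(1+\sum_iy_i\theta_i\Big)\exp\Big(\tfrac12\sum_{i,j}B_{ij}\theta_i\theta_j\Big). \tag{5}
$$

Schur's identity [M, III.8] states that

$$
\prod_{i<j}\frac{h_i-h_j}{h_i+h_j}=\operatorname{Pf}\Big(\Big(\frac{h_i-h_j}{h_i+h_j}\Big)_{i,j};\,(1,\dots,1)^{\mathsf T}\Big),
$$

with zero diagonal entries. As an identity of rational functions, its odd case is the even case with one variable set to $0$.

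For $k,l\ge0$, define $A_{kk}=0$ and $A_{kl}=w_kw_l\frac{k-l}{k+l}$ for $k\ne l$. Multiplying row and column $i$ by $w_{h_i}$ for each $i\le n$ turns (4) into

$$
c_h=\operatorname{Pf}\big((A_{h_ih_j})_{i,j};(w_{h_i})_i\big).
$$

We now use the standard fermionic form of a Schur series with Pfaffian coefficients (compare [vdL], [BCD]). Set

$$
\omega=\sum_{k\ge0}w_k\psi_k,\qquad Q=\tfrac12\sum_{k,l\ge0}A_{kl}\psi_k\psi_l.
$$

Both sums are finite at each order in $t$. By (5),

$$
(1+\omega)e^Q=\sum_{n\ge0}\ \sum_{h_1>\dots>h_n\ge0}c_h\,\psi_{h_1}\cdots\psi_{h_n}. \tag{6}
$$

Therefore $\tau_n=\sigma_nv$, where $v=(1+\omega)e^Q|0\rangle$. The operator $\omega\phi$ has square zero, $Q$ commutes with $\omega$ and $\phi$, and $\phi|0\rangle=|0\rangle$. Hence

$$
v=e^{Q+\omega\phi}|0\rangle.
$$

This proves statement 2.

### The bilinear equations

These follow from the general theory of [KL], but here they can be checked directly. Write $v=v_0+v_1$, with even part $v_0=e^Q|0\rangle$ and odd part $v_1=\omega v_0=\omega v$. The anticommutation relations give

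$$
\psi_kv=0\quad(k<0),\qquad \psi_k^*v=w_kv_0+\sum_lA_{kl}\psi_lv\quad(k\ge0).
$$

Since $A$ is skew-symmetric,

$$
\sum_{k\in\mathbb Z}\big(\psi_kv\otimes\psi_k^*v+\psi_k^*v\otimes\psi_kv\big)=v_1\otimes v_0+v_0\otimes v_1. \tag{7}
$$

Put $\xi(\mathbf p)=\sum_jp_jz^j/j$ and $\mathbf p_\pm=(p_j\pm z^{-j})_{j\ge1}$. The vertex operator formulas [KRR, Lecture 5] are

$$
\begin{aligned}
\sum_kz^k\,\sigma_{n+1}(\psi_kf)&=z^ne^{\xi(\mathbf p)}(\sigma_nf)(\mathbf p_-),\\
\sum_kz^{-k-1}\,\sigma_{n-1}(\psi_k^*f)&=z^{-n}e^{-\xi(\mathbf p)}(\sigma_nf)(\mathbf p_+).
\end{aligned} \tag{8}
$$

Apply $\sigma_r\otimes\sigma_s$ to (7), with variables $\mathbf p$ and $\mathbf p'$ in the two factors. By (8),

$$
\begin{aligned}
[z^{-1}]\Big(&z^{r-s-2}e^{\xi(\mathbf p-\mathbf p')}\tau_{r-1}(\mathbf p_-)\,\tau_{s+1}(\mathbf p'_+)\\
&+z^{s-r-2}e^{\xi(\mathbf p'-\mathbf p)}\tau_{r+1}(\mathbf p_+)\,\tau_{s-1}(\mathbf p'_-)\Big)
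=\frac{1-(-1)^{r+s}}2\,\tau_r(\mathbf p)\,\tau_s(\mathbf p').
\end{aligned} \tag{9}
$$

The formal-$N$ hierarchy is the following family of equations, for $k\ge1$:

$$
\begin{aligned}
[z^{-1}]\Big(&S_k\,z^{-k-2}e^{\xi(\mathbf p-\mathbf p')}\,\tau(N-2;\mathbf p_-)\,\tau(N+k;\mathbf p'_+)\\
&+z^{k-2}e^{\xi(\mathbf p'-\mathbf p)}\,\tau(N;\mathbf p_+)\,\tau(N+k-2;\mathbf p'_-)\Big)\\
&\qquad=\frac{1-(-1)^k}2\,R_k\,\tau(N-1;\mathbf p)\,\tau(N+k-1;\mathbf p').
\end{aligned} \tag{10}
$$

To prove it, take $r=N-1$ and $s=N+k-1$ in (9), and divide by $\beta_N\beta_{N+k-2}$. Truncation to $n$ parts changes nothing up to order $t^n$. So the coefficient of $t^m$ in (10) holds at every integer $N\ge m+2$. It is rational in $N$, so it holds identically. This completes the proof of (b). ∎

The substitution $(\mathbf p,\mathbf p')\mapsto(\mathbf p+\mathbf q,\mathbf p-\mathbf q)$ puts (10) in the Hirota form used in [BCD]. For $k=2$, the coefficient of $q_3$ is the BKP equation

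$$
F_{22}-F_{31}+\tfrac12F_{11}^2+\tfrac1{12}F_{1111}
=\frac{t^4}{(2N+2)_4\,(2N)_4}\,\frac{\tau(N-2)\,\tau(N+2)}{\tau(N)^2}.
$$

Here $F=\log\tau(N)$, and a subscript $i$ denotes $\partial/\partial p_i$.

## 5. Two consequences

Both consequences were first obtained in [BCD].

### The Oliveira–Novaes identity

For $\lambda,\gamma\vdash m$, let $\chi_\gamma$ be the irreducible character of $\mathfrak S_m$. Let $\omega_\lambda$ be the zonal spherical function of $\mathfrak S_{2m}$ relative to the hyperoctahedral group. With $z_\mu$ the usual centralizer order, put

$$
G_{\lambda\gamma}=\sum_{\mu\vdash m}\frac{m!}{z_\mu}\,\omega_\lambda(\mu)\chi_\gamma(\mu).
$$

By [M, VII.2], $Z_\lambda(2\mathbf p)=2^mm!\sum_\mu\omega_\lambda(\mu)p_\mu/z_\mu$. Hence $[s_\gamma]Z_\lambda(2\mathbf p)=2^mG_{\lambda\gamma}$. Taking the coefficient of $t^ms_\gamma$ in (1) gives

$$
\sum_{\lambda\vdash m}\frac{\chi_{2\lambda}(1^{2m})}{[d]_\lambda}\,G_{\lambda\gamma}
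=\frac{(2m)!}{2^m\,m!}\,\frac{\chi_\gamma(1^m)}{H_\gamma\,o_\gamma(d)}.
$$

This is [ON, Conjecture 1].

### The orthogonal BGW integral

Let $I_0$ and $I_1$ be the modified Bessel functions. Set $W(x)=\frac12\big(1+I_0(2\sqrt{tx})\big)$ and

$$
M(x,y)=\frac14\int_0^t\frac{ds}{\sqrt s}\Big(\sqrt x\,I_1(2\sqrt{sx})\big(1+I_0(2\sqrt{sy})\big)-\sqrt y\,I_1(2\sqrt{sy})\big(1+I_0(2\sqrt{sx})\big)\Big).
$$

**Corollary.** *If $X\in GL_{2n}(\mathbb R)$ and $XX^{\mathsf T}$ has eigenvalues $x_1,x_1,\dots,x_n,x_n$, then*

$$
\int_{O(2n)}e^{\sqrt t\,\operatorname{tr}(Xg)}\,dg
=\frac{\operatorname{Pf}\big((M(x_i,x_j))_{i,j};(W(x_i))_i\big)}{\beta_n\prod_{i<j}(x_i-x_j)}.
$$

*When some of the $x_i$ coincide, the right side is understood as a limit.*

*Proof.* We have $W(x)=\sum_kw_kx^k$. We also have $M(x,y)=\sum_{k,l}A_{kl}x^ky^l$, because both sides vanish at $t=0$ and have $t$-derivative $W(y)\,\partial_tW(x)-W(x)\,\partial_tW(y)$.

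By the singular value decomposition and the invariance of Haar measure, the integral is given by (3). By (4) and the bialternant formula, its product with $\beta_n\prod_{i<j}(x_i-x_j)$ is $\sum_hc_h\det(x_i^{h_j})$.

Substitute $\psi_k\mapsto\sum_ix_i^k\theta_i$ in (6) and extract the coefficient of $\theta_1\cdots\theta_n$. The right side gives this sum. The left side gives the stated Pfaffian, by (5). ∎

The arXiv version of [BCD] prints $\frac18$ in place of $\frac14$ in $M$, and $\frac12I_0$ in place of $W$. These are misprints, as one sees for $n=2$ and $n=1$ from the fact that the integral equals $1$ at $t=0$.

## Appendix. The Virasoro constraints for all $b$

The proofs above do not need the Virasoro constraints of [MMSh] and [BCD]. For completeness we prove them here, by a condensed form of the argument of [BCD].

Put $\alpha=1+b$, $p_i^*=i\,\partial/\partial p_i$ and $E=\sum_ip_ip_i^*$. For a box $(i,j)$, let $c(i,j)=\alpha(j-1)-(i-1)$. Define

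$$
D=\tfrac12\Big(\alpha\sum_{i,j}p_{i+j}p_i^*p_j^*+\sum_{i,j}p_ip_jp_{i+j}^*+b\sum_i(i-1)p_ip_i^*\Big).
$$

We use three facts about the Jack polynomials $J_\lambda$ and their squared norms $j_\lambda$ [S].

- $DJ_\lambda=\big(\sum_{\square\in\lambda}c(\square)\big)J_\lambda$.
- $p_1J_\lambda$ is a linear combination of the $J_\mu$ with $\mu$ obtained from $\lambda$ by adding one box.
- $\sum_\lambda t^{|\lambda|}J_\lambda/j_\lambda=e^{tp_1/\alpha}$.

Define the operator $U$ by $UJ_\lambda=J_\lambda\big/\prod_{\square\in\lambda}(d+c(\square))$. The $b$-monotone generating function is $T_b=Ue^{tp_1/\alpha}$.

**Proposition.** *For all $i\ge1$ we have $L_iT_b=0$, where*

$$
L_i=\big(d+b(i-1)\big)p_i^*+\alpha\sum_{k+l=i}p_k^*p_l^*+\sum_{k\ge1}p_kp_{k+i}^*-\frac t\alpha\,\delta_{i,1}.
$$

*Proof.* The first two facts give $U\,(d\,p_1+[D,p_1])=p_1U$. Direct differentiation gives

$$
(dE+2D)\,e^{tp_1/\alpha}=\frac t\alpha(d\,p_1+tp_2)\,e^{tp_1/\alpha}=\frac t\alpha\big(d\,p_1+[D,p_1]\big)e^{tp_1/\alpha}.
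$$

Apply $U$, which commutes with $E$ and $D$. We obtain the evolution equation $(dE+2D-tp_1/\alpha)T_b=0$, that is,

$$
\sum_jp_jL_jT_b=0.
$$

The $L_i$ are the standard free-boson Virasoro operators, with $L_1$ shifted by a constant. Hence $[L_i,L_j]=(i-j)L_{i+j}$ for $i,j\ge1$.

Expand in powers of $1/d$, and suppose that some $L_iT_b$ is nonzero. Let $d^K$ be the highest power of $d$ occurring in any of them; it exists because no exponent exceeds $1$. Put $r_i=[d^K]L_iT_b$.

The coefficient of $d^{K+1}$ in $[L_i,L_j]T_b=(i-j)L_{i+j}T_b$ gives $p_i^*r_j=p_j^*r_i$. Applying $p_i^*$ to $\sum_jp_jr_j=0$ then gives $(i+E)r_i=0$. Since $E$ multiplies each monomial by a nonnegative integer, every $r_i$ vanishes. This is a contradiction. ∎
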